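\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rd}{\,\mathrm{d}}
\def\bu{{\bf u}}\def\bx{{\bf x}}\def\by{{\bf y}}\def\bz{{\bf z}}\def\be{{\bf e}}
\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\supp{\textnormal{supp}\,}\def\ini{\textnormal{in}}

\begin{document}

\title{Tightness of solutions to repulsive-attractive aggregation equations with rapidly decaying attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a uniform-in-time bound on the second moment for the aggregation equation with a repulsive-attractive potential, in every dimension and without symmetry. The attraction may decay arbitrarily fast, or vanish at large distance. The only quantitative hypothesis compares repulsion with attraction at a single length scale. For the Morse potential $ae^{-r/\ell}-e^{-r}$ it reads $a\ell\le c_d$, and this is sharp up to the constant: tightness fails whenever $a\ell\ge1$. If the attraction has an algebraic lower bound of any order, the same hypothesis with a smaller constant keeps the support in a fixed ball. The proof replaces the moment by a maximum over decompositions of the density into cells. Maximality forces the walls between cells to avoid concentrations of mass, and as a result any two cells attract each other.
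\end{abstract}

\section{Introduction}

This paper is about the large time behavior of the aggregation equation
\begin{equation}\label{eq0}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\quad \bu(t,\bx)=-\int\nabla W(\bx-\by)\rho(t,\mathrm{d}\by),
\end{equation}
where $\rho(t,\cdot)$ is a probability measure on $\mathbb{R}^d$, $d\ge1$, and $W(\bx)=w(|\bx|)$. Two particles at distance $r$ repel when $w'(r)<0$ and attract when $w'(r)>0$. With repulsion at short range and attraction at long range, \eqref{eq0} is a basic model of swarming. The standard example~\cite{MEBS,DCBC,LTB} is the Morse potential, which after rescaling is
\begin{equation}\label{morse}
w(r)=ae^{-r/\ell}-e^{-r},\quad a>0,\quad 0<\ell<1.
\end{equation}
Empirical measures of the particle system
\begin{equation}\label{particles}
\dot\bx_i=-\sum_j m_j\nabla W(\bx_i-\bx_j),\quad \sum_j m_j=1,
\end{equation}
are solutions to \eqref{eq0}. Thus estimates for \eqref{eq0} are estimates for \eqref{particles} which do not depend on the number of particles.

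Equation \eqref{eq0} dissipates the energy
\begin{equation}\label{E}
E[\rho]=\frac12\iint W(\bx-\by)\rho(\mathrm{d}\bx)\rho(\mathrm{d}\by),\qquad \frac{\mathrm{d}E}{\mathrm{d}t}=-\int|\bu|^2\rd\rho,
\end{equation}
so one expects solutions to approach steady states. For this one first needs the swarm to stay together. The weak form of this property is \emph{tightness},
\begin{equation}\label{tight}
\lim_{K\to\infty}\,\sup_{t\ge0}\,\rho(t,\{|\bx|>K\})=0,
\end{equation}
and the strong form is \emph{confinement}: a compactly supported solution stays in a fixed ball. When $W$ is bounded, neither follows from the decay of $E$.

Confinement was proved by Carrillo, Di Francesco, Figalli, Laurent and Slep\v{c}ev~\cite{CDFLS} under the condition $\sqrt r\,w'(r)\to\infty$. Balagu\'e, Carrillo and Yao~\cite{BCY} weakened this to $rw'(r)\to\infty$, and treated Newtonian repulsion when $r^{1/d}w'(r)\to\infty$. All these conditions force $W$ to be unbounded. The authors of~\cite{BCY} point out that exponentially decaying potentials are more suitable for modelling, and give numerical evidence that their conditions are not sharp. A recent confinement result for power kernels with attraction to a background measure is in~\cite{FHS}.

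For decaying attraction, compactly supported energy minimizers are known to exist in the `catastrophic' regime, which for \eqref{morse} is $a\ell^d<1$; see~\cite{CCP,SST}. On the dynamical side, \cite{Chen} treats systems with a fixed number of agents, and \cite{LTB} finds by formal and numerical arguments that the 1D Morse swarm spreads if $a\ell>1$ and stays together if $a\ell<1$. To our knowledge, it has been open whether solutions for the Morse potential in dimension $d\ge2$ are tight, for any parameters that produce repulsion.

We answer this question and locate the threshold up to a constant factor (Theorem \ref{thm_morse}). This is a consequence of a general moment bound which needs no lower bound on the attraction at large distance (Theorem \ref{thm1}). We also prove confinement for algebraic decay of arbitrary order (Theorem \ref{thm2}).

The starting point is Shu's proof of tightness for radially-symmetric solutions to aggregation-diffusion equations~\cite{S1D,S2D}. It has two ingredients:
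\begin{itemize}
\item One follows a moment $\int\phi\rd\rho$ with $\Delta\phi$ supported in an annulus. The long-range attraction contributes with a good sign, and the repulsion is only felt in the annulus.
\item The `lemma of local clustering' selects a radius, depending on the density, at which the repulsion is dominated by the attraction. Through the energy dissipation, this gives the time integrability of the mass in the annulus.
\end{itemize}
We keep the idea of placing the curvature of the test function where the density makes the repulsion harmless. Two obstacles have to be overcome.
\begin{itemize}
\item There is no symmetry and no central mass to pull on the rest, and only nearby mass exerts a useful force. A single cut is therefore not enough. We use a convex piecewise affine test function, whose cells form a perturbed lattice. The repulsion is then only felt across the walls between cells.

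\item The good position of a wall changes in time, and the energy dissipation is too weak to control groups of small mass. We select all the walls at once, by \emph{maximizing} a penalized moment. The motion of the walls then drops out of the time derivative. The penalty is homogeneous of degree one in the masses of the cells, so light and heavy groups are treated alike. Maximality itself plays the role of the lemma of local clustering (Lemma \ref{lem_gap}).
\end{itemize}
A convex function defined as a maximum over cluster decompositions was introduced by Graf~\cite{Graf} in $N$-body scattering theory, and our functional can be seen as a mean-field relative of it. Penalizing a quantization error by a concave function of the cell masses comes from entropy-constrained quantization~\cite{CLG}. The barrier in Section \ref{sec_conf} is related to the mass comparison arguments of~\cite{KY}.

Two questions are not settled here. For the Morse potential we bound moments but not the support. Also, our constants are explicit but very small, and we do not know whether $a\ell=1$ is the exact threshold.

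Section \ref{sec_main} states the results and derives the moment bound from two propositions. Section \ref{sec_lem} contains the lemmas, and Section \ref{sec_prop} proves the two propositions. Section \ref{sec_conf} treats confinement and limit points, and Section \ref{sec_morse} treats the Morse potential.

\section{The main result}\label{sec_main}

All measures are non-negative. We write $|\zeta|$ for the total mass of a measure $\zeta$, $B_K$ for the closed ball of radius $K$ centered at the origin, and $\bz=\bx-\by$. We set $\nabla W(0)=0$.

\subsection{Assumptions}

Fix a real number $k\ge2$, the order of the moment to be controlled. We assume:
\begin{itemize}
\item {\bf (A1)} $w\in C^1(0,\infty)$. There are $R>0$, $\lambda>0$ and a non-increasing function $\omega\ge0$ on $(0,R]$ such that
\begin{equation}
w'(r)\ge\lambda-\omega(r)\quad\text{for }0<r\le R,\qquad \kappa:=\int_0^Rr\,\omega(r)\rd r<\infty.
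\end{equation}
\item {\bf (A2)} $w'(r)\ge0$ for $r\ge R$.
\item {\bf (A3)} $\kappa\le c_{d,k}\lambda R^2$. The constant $c_{d,k}>0$ is given in \eqref{cdk} and is decreasing in $k$.
\item {\bf (A4)} $\rho$ is a narrowly continuous distributional solution to \eqref{eq0}. Its initial data $\rho_\ini$ has compact support and center of mass $0$. For every $T$ there is $C_T$ such that $\int|\nabla W(\bx-\by)|\rho(t,\mathrm{d}\by)\le C_T$ for $t\le T$ and $\rho(t)$-a.e.\ $\bx$.
\end{itemize}

Some comments are in order:
\begin{itemize}
\item {\bf (A2)} is only a sign condition. The attraction may decay exponentially or have finite range.
\item Consider mass of unit density on a line. The repulsive force across a point of the line is measured by $\kappa$, and the attractive force by $\lambda R^2$. {\bf (A3)} compares these two. The repulsion may be arbitrarily strong if its range is short, and singularities $r^{-\beta}$ with $\beta<2$ are allowed.
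\item If $w'$ is bounded below and $r^2w'(r)\to\infty$, then {\bf (A1)}-{\bf (A3)} hold for any $k$ once $R$ is large. Indeed, take $r_0$ with $w'>0$ on $[r_0,\infty)$, take $\lambda=\min_{[r_0,R]}w'$, and take $\omega$ to be a large constant on $(0,r_0]$ and zero elsewhere. So the condition $rw'(r)\to\infty$ of~\cite{BCY} is included.
\item The last condition in {\bf (A4)} is automatic when $w'$ is bounded, as for \eqref{morse}. No uniqueness is needed, and the results apply to every such solution.
\end{itemize}

\subsection{The main result}

\begin{theorem}\label{thm1}
Assume {\bf (A1)}-{\bf (A4)}. Then for all $t\ge0$,
\begin{equation}\label{thm1_1}
\int|\bx|^2\rd\rho(t)+\frac12\int_0^t\!\iint_{|\bz|\ge R}|\bz|\,w'(|\bz|)\,\rho(\tau,\mathrm{d}\bx)\rho(\tau,\mathrm{d}\by)\rd\tau\le\int|\bx|^2\rd\rho_\ini+R^2,
\end{equation}
and
\begin{equation}\label{thm1_2}
\int(4k^2R^2+|\bx|^2)^{k/2}\rd\rho(t)\le2\int(4k^2R^2+|\bx|^2)^{k/2}\rd\rho_\ini.
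\end{equation}
In particular, \eqref{tight} holds.
\end{theorem}

\begin{theorem}\label{thm2}
Assume in addition that $w'(r)\ge c_0r^{-\alpha}$ for $r\ge R$, with $c_0>0$ and $0\le\alpha<k+2$. Then $\supp\rho(t)$ stays for all $t\ge0$ in a ball which depends only on $W$, $d$, $k$ and the radius of $\supp\rho_\ini$.
\end{theorem}

\begin{corollary}\label{cor}
Assume {\bf (A1)}-{\bf (A4)}, that $w'$ is bounded, and that $w'>0$ on $[R,\infty)$. Then every sequence $t_n\to\infty$ has a subsequence along which $\rho(t_n)$ converges narrowly to a probability measure $\rho_\infty$. Every such limit is a steady state, and its support has diameter at most $R$.
\end{corollary}

\begin{theorem}\label{thm_morse}
Let $w$ be the Morse potential \eqref{morse}, and $d\ge1$.
\begin{itemize}
\item[(i)] If $a\ell\le c_{d,2}/e$, then every solution with compactly supported, centered initial data satisfies
\[
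\sup_{t\ge0}\int|\bx|^2\rd\rho(t)\le\int|\bx|^2\rd\rho_\ini+1,
\]
and the conclusion of Corollary \ref{cor} holds with $R=1$.
\item[(ii)] If $a\ell\ge1$, there is a solution with compactly supported initial data which is not tight, even up to translations.
\end{itemize}
\end{theorem}

Thus, in the class of measure solutions, the relevant parameter is $a\ell$ in every dimension. For $d\ge2$ the catastrophic condition $a\ell^d<1$ does not imply tightness.

We now prove Theorem \ref{thm1}, using Lemma \ref{lem_env} and two propositions stated in the next subsection.

\begin{proof}[Proof of Theorem \ref{thm1}]
Rescaling $\bx$ and $t$ by the factor $R$, we assume $R=1$ here and in Sections \ref{sec_lem}--\ref{sec_conf}. We extend $\omega$ by zero to $(1,\infty)$.

{\bf STEP 1}: the penalized moment.

Let $\phi\in C^2(\mathbb{R}^d)$. Suppose there are a continuous function $\psi>0$ and a constant $\Lambda\ge1$ with
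\begin{equation}\label{adm}
\psi I\le D^2\phi\le\Lambda\psi I,\qquad \psi(\bx)\le2\psi(\by)\ \text{ whenever }|\bx-\by|\le1.
\end{equation}
Define
\begin{equation}\label{param}
\delta=\frac1{16\sqrt{\Lambda d}},\qquad N=(1+\delta^{-1})^d,\qquad \epsilon=\frac{10^{-4}}N.
\end{equation}
The constant in {\bf (A3)} is
\begin{equation}\label{cdk}
c_{d,k}=2^{-10}(\epsilon/\Lambda)^3,\quad\text{evaluated at }\Lambda=k-1.
\end{equation}
We only use $\Lambda\le k-1$, so that $\kappa\le2^{-10}(\epsilon/\Lambda)^3\lambda$.

Fix $T>0$. The supports of $\rho(t)$, $t\le T$, lie in some ball $B_{\bar R}$ (see Section \ref{sec_env}). Let $\cL=\delta\mathbb{Z}^d\cap B_{\bar R+1}$. For $p\in\cL$ let
\[
L_p(\bx)=\phi(p)+\nabla\phi(p)\cdot(\bx-p)\le\phi(\bx)
\]
be the tangent plane of $\phi$ at $p$. We call $p,q\in\cL$ \emph{neighbors} if $0<|p-q|\le\frac12$. Set $\gamma_{pq}=\epsilon\psi(\frac{p+q}2)$ for neighbors, and $\gamma_{pq}=0$ otherwise. A point has at most $N$ neighbors, so
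\begin{equation}\label{sumgamma}
\sum_q\gamma_{pq}\le2\epsilon N\psi(p).
\end{equation}

For $\mu,\nu\ge0$ define
\begin{equation}\label{H}
H(\mu,\nu)=\mu+\nu-\frac{\mu^{3/2}+\nu^{3/2}}{(\mu+\nu)^{1/2}},\qquad H(0,0)=0.
\end{equation}
Then $0\le H\le\mu+\nu$. The function $H$ is concave, because $(\mu,\sigma)\mapsto\mu^{3/2}\sigma^{-1/2}$ is convex. With $\theta=\mu/(\mu+\nu)$,
\[
\partial_\mu H=1-\tfrac32\theta^{1/2}+\tfrac12\big(\theta^{3/2}+(1-\theta)^{3/2}\big),
\]
so $H$ is $\frac32$-Lipschitz in each variable. The penalized moment is
\begin{equation}\label{Phi}
\Phi[\rho]=\max\Big\{\sum_{p}\int L_p\rd\rho_p-\Pi(\mu)\Big\},\qquad \Pi(\mu)=\sum_{\{p,q\}}\gamma_{pq}H(\mu_p,\mu_q).
\end{equation}
The maximum is over all decompositions $\rho=\sum_{p\in\cL}\rho_p$ into measures, $\mu_p=|\rho_p|$, and $\sum_{\{p,q\}}$ runs over unordered pairs of distinct points. We call the $\rho_p$ \emph{cells}.

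{\bf STEP 2}: comparison with the usual moment.

We claim that for $\supp\rho\subset B_{\bar R}$,
\begin{equation}\label{compare}
\int\Big(\phi-\frac\psi{500}\Big)\rd\rho\le\Phi[\rho]\le\int\phi\rd\rho.
\end{equation}
The upper bound follows from $L_p\le\phi$ and $\Pi\ge0$. For the lower bound, assign each $\bx$ to a nearest lattice point $p(\bx)$. Since $|\bx-p(\bx)|\le\delta\sqrt d/2$, \eqref{adm} gives
\begin{equation}\label{nearest}
\phi(\bx)-L_{p(\bx)}(\bx)\le\Lambda\psi(\bx)\frac{d\delta^2}4=\frac{\psi(\bx)}{1024}.
\end{equation}
For this decomposition, \eqref{sumgamma} gives $\Pi\le2\epsilon N\sum_p\psi(p)\mu_p\le4\cdot10^{-4}\int\psi\rd\rho$. This proves \eqref{compare}.

{\bf STEP 3}: the time evolution.

By Lemma \ref{lem_env}, $\Phi[\rho(t)]$ is Lipschitz on $[0,T]$. For a.e.\ $t$ and any maximizing decomposition of $\rho(t)$,
\begin{equation}\label{dPhi}
\frac{\mathrm{d}}{\mathrm{d}t}\Phi[\rho(t)]=-\sum_{\{p,q\}}T_{pq},\qquad T_{pq}=\iint G_{pq}\,\frac{w'(|\bz|)}{|\bz|}\,\rho_p(\mathrm{d}\bx)\rho_q(\mathrm{d}\by),
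\end{equation}
where $G_{pq}=(\nabla\phi(p)-\nabla\phi(q))\cdot\bz$. By Proposition \ref{prop_sign}, every $T_{pq}$ is non-negative. Hence $\Phi[\rho(t)]$ is non-increasing.

{\bf STEP 4}: the choice of $\phi$.

First take $\phi=\frac12|\bx|^2$, $\psi=1$ and $\Lambda=1$. Let $\bx\in\supp\rho_p$ and $\by\in\supp\rho_q$ with $|\bz|\ge1$. By Proposition \ref{prop_cell}, $|p-q-\bz|\le\frac14$. Hence $p$ and $q$ are distinct and are not neighbors, and $G_{pq}\ge\frac34|\bz|^2$. For non-neighbors the integrand of $T_{pq}$ is non-negative, by Proposition \ref{prop_sign}. Therefore
\[
\frac{\mathrm{d}}{\mathrm{d}t}\Phi[\rho(t)]\le-\frac38\iint_{|\bz|\ge1}|\bz|\,w'(|\bz|)\,\rho(t,\mathrm{d}\bx)\rho(t,\mathrm{d}\by).
\]
Integrating in time and using \eqref{compare} gives \eqref{thm1_1}.

Next take $\phi=\langle\bx\rangle^k$, where $\langle\bx\rangle=(4k^2+|\bx|^2)^{1/2}$. The first condition in \eqref{adm} holds with $\psi=k\langle\bx\rangle^{k-2}$ and $\Lambda=k-1$. The second holds because $\langle\bx\rangle$ is 1-Lipschitz and at least $2k$, and $(1+\frac1{2k})^{k-2}<2$. Since $\psi\le\phi$, \eqref{compare} and STEP 3 give \eqref{thm1_2}. Neither bound depends on $T$.
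\end{proof}

\subsection{The maximizing decomposition}

In the next two statements, $\{\rho_p\}$ is a maximizer in \eqref{Phi} for a probability measure supported in $B_{\bar R}$. The first says that the cells are small. It relies on $H$ being Lipschitz.

\begin{proposition}\label{prop_cell}
If $\bx\in\supp\rho_p$, then $|\bx-p|\le\frac18$.
\end{proposition}

The second says that any two cells attract each other. It relies on the strong concavity of $H$ when one of its arguments is small.

\begin{proposition}\label{prop_sign}
For all $p\ne q$ we have $T_{pq}\ge0$. If $p,q$ are not neighbors, the integrand of $T_{pq}$ is non-negative $\rho_p\otimes\rho_q$-a.e.
\end{proposition}

The exponent $3/2$ in \eqref{H} is chosen to provide both properties. With the Shannon entropy in place of $H$ the cells would have Gaussian tails. With exponent $2$, a light cell could sit too close to a heavy one.

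\section{Some lemmas}\label{sec_lem}

\subsection{Differentiating a maximum over decompositions}\label{sec_env}

We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It says that a narrowly continuous solution of $\partial_t\rho+\nabla\cdot(\rho\bu)=0$ on $[0,T]$ with $\int_0^T\!\int|\bu|^2\rd\rho\rd t<\infty$ is the law of a random absolutely continuous path $X(t)$, with $\dot X=\bu(t,X)$ for a.e.\ $t$. We write $\mathbb{E}$ for the expectation.

Under {\bf (A4)} the paths are $C_T$-Lipschitz, so the support spreads with speed at most $C_T$. The center of mass is conserved because $\nabla W$ is odd.

\begin{lemma}\label{lem_env}
Let $\{L_j\}$ be finitely many affine functions. Let $F$ be continuous on a non-empty compact set $\cM$ of probability vectors $(\mu_j)$. For a compactly supported probability measure $\rho$ define
\[
\Theta[\rho]=\max\Big\{\sum_j\int L_j\rd\rho_j+F\big((|\rho_j|)_j\big):\ \sum_j\rho_j=\rho,\ (|\rho_j|)_j\in\cM\Big\}.
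\]
The maximum is attained. Under {\bf (A4)}, $\Theta[\rho(t)]$ is locally Lipschitz in $t$. For a.e.\ $t$, every maximizer satisfies
\begin{equation}\label{env}
\frac{\mathrm{d}}{\mathrm{d}t}\Theta[\rho(t)]=-\sum_{\{i,j\}}\iint(\nabla L_i-\nabla L_j)\cdot\nabla W(\bz)\,\rho_i(\mathrm{d}\bx)\rho_j(\mathrm{d}\by).
\end{equation}
\end{lemma}

\begin{proof}
The admissible decompositions form a non-empty narrowly compact set on which the objective is continuous. So the maximum is attained.

Let $\rho_j=\theta_j\rho(t_0)$ be a maximizer at time $t_0$. Let $\rho_j(t)$ be the image under $X(t)$ of the path measure weighted by $\theta_j(X(t_0))$. This is a decomposition of $\rho(t)$ with the same masses. Hence, for $t$ on either side of $t_0$,
\begin{equation}\label{env1}
\Theta[\rho(t)]\ge\Theta[\rho(t_0)]+\sum_j\nabla L_j\cdot\mathbb{E}\big[\theta_j(X(t_0))(X(t)-X(t_0))\big].
\end{equation}
Exchanging the roles of $t$ and $t_0$ gives the Lipschitz property.

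For a.e.\ $t_0$, the function $\Theta[\rho(t)]$ is differentiable at $t_0$, and by Fubini's theorem almost every path has derivative $\bu(t_0,X(t_0))$ there. By dominated convergence, the right side of \eqref{env1} is then differentiable at $t_0$. The two sides are equal at $t_0$, so their derivatives agree:
\[
\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=t_0}\Theta[\rho(t)]=\sum_j\nabla L_j\cdot\int\bu\rd\rho_j.
\]
Insert the formula for $\bu$ and use that $\nabla W$ is odd. This gives \eqref{env}.
\end{proof}

\subsection{The gap between two cells}

The following lemma shows that if no transfer of mass between two cells is profitable, then few pairs of particles lie close together on opposite sides of the wall.

\begin{lemma}\label{lem_gap}
Let $\rho_1,\rho_2$ be compactly supported finite measures, with $0<\mu:=|\rho_1|\le M$. Let $L$ be affine and $\gamma\ge0$. Let $f$ be a function on $[-\mu,M]$ such that
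\begin{equation}\label{fconv}
u\mapsto f(u)-\gamma\frac{(\mu+u)^{3/2}}{(2M)^{1/2}}\quad\text{is convex}.
\end{equation}
Assume that
\begin{equation}\label{opt}
\begin{split}
-\int L\rd\zeta+f(-|\zeta|)\le f(0)&\quad\text{for all }\zeta\le\rho_1,\\
\int L\rd\zeta+f(|\zeta|)\le f(0)&\quad\text{for all }\zeta\le\rho_2\text{ with }|\zeta|\le M.
\end{split}
\end{equation}
Then $G(\bx,\by):=L(\bx)-L(\by)\ge0$ holds $\rho_1\otimes\rho_2$-a.e. If $\gamma>0$, then
\begin{equation}\label{gap}
(\rho_1\otimes\rho_2)(\{G\le s\})\le32\,\mu M\,\frac{s^2}{\gamma^2}
\end{equation}
for $0\le s\le\gamma/8$. If also $|\rho_2|\le M$, then \eqref{gap} holds for all $s\ge0$.
\end{lemma}

\begin{proof}
The second derivative of the subtracted term in \eqref{fconv} is at least $\frac\gamma2((\mu+u)M)^{-1/2}$. Hence there is $\sigma\in\mathbb{R}$ with
\[
f(u)-f(0)-\sigma u\ge\frac\gamma4\cdot\frac{u^2}{\sqrt{(\mu+\max\{u,0\})M}},\qquad-\mu\le u\le M.
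\]
Put $g=L+\sigma$. Then \eqref{opt} gives
\begin{align}
\int g\rd\zeta&\ge\frac\gamma4\cdot\frac{|\zeta|^2}{\sqrt{\mu M}}&&\text{for }\zeta\le\rho_1,\label{gap1}\\
\int(-g)\rd\zeta&\ge\frac\gamma4\cdot\frac{|\zeta|^2}{\sqrt{(\mu+|\zeta|)M}}&&\text{for }\zeta\le\rho_2,\ |\zeta|\le M.\label{gap2}
\end{align}
In particular $g\ge0$ $\rho_1$-a.e.\ and $g\le0$ $\rho_2$-a.e. Thus $G=g(\bx)-g(\by)\ge0$ a.e., and the left side of \eqref{gap} is at most $u_1u_2$, where
\[
u_1=\rho_1(\{g\le s\}),\qquad u_2=\rho_2(\{-g\le s\}).
\]

Let $\gamma>0$ and $\tau=4s/\gamma$. Applying \eqref{gap1} to the restriction of $\rho_1$ to $\{g\le s\}$ gives
\[
u_1\le\min\{\mu,\tau\sqrt{\mu M}\}.
\]

Suppose $u_2>M$. Apply \eqref{gap2} to the multiple of $\rho_2|_{\{-g\le s\}}$ which has mass $M$. This gives $s\ge\gamma/(4\sqrt2)>\gamma/8$. So $u_2\le M$ in both cases of the statement.

Now \eqref{gap2} gives $u_2^2\le\tau^2(\mu+u_2)M$, and therefore $u_2\le\tau\sqrt{\mu M}+\tau^2M$. We conclude that
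\[
u_1u_2\le\tau\sqrt{\mu M}\cdot\tau\sqrt{\mu M}+\mu\cdot\tau^2M=2\tau^2\mu M,
\]
which is \eqref{gap}.
\end{proof}

A quadratic bound of this type is exactly what is needed to estimate the repulsion by $\kappa$.

\begin{lemma}\label{lem_rep}
Let $\pi$ be a finite measure and let $Y\ge0$ be measurable, with $\pi(\{Y\le s\})\le As^2$ for $0\le s\le1$. Then $Y>0$ $\pi$-a.e., and $\int\omega(Y)\rd\pi\le2A\kappa$.
\end{lemma}

\begin{proof}
The first claim is the case $s=0$. For $h>0$, the set $\{\omega>h\}$ is empty or an interval with endpoints $0$ and $r(h)\le1$. Put $r(h)=0$ if it is empty. Then
\[
\int\omega(Y)\rd\pi=\int_0^\infty\pi(\{\omega(Y)>h\})\rd h\le A\int_0^\infty r(h)^2\rd h=2A\int_0^1r\,\omega(r)\rd r.\qedhere
\]
\end{proof}

\section{Proof of Propositions \ref{prop_cell} and \ref{prop_sign}}\label{sec_prop}

\begin{proof}[Proof of Proposition \ref{prop_cell}]
Suppose that $\bx\in\supp\rho_p$ and $r:=|\bx-p|>\frac18$. Let $q=p(\bx)$ be a nearest lattice point, so that $q\ne p$. Write $\psi^*=\max\{\psi(\bx),\psi(p)\}$.

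Transfer the restriction of $\rho_p$ to a small ball around $\bx$ from the cell $p$ to the cell $q$. By \eqref{sumgamma} and the Lipschitz bound on $H$, the penalty changes by at most $3\epsilon N(\psi(p)+\psi(q))\le9\epsilon N\psi^*$ per unit of transferred mass. The transfer cannot increase the objective. Shrinking the ball, we obtain $L_q(\bx)-L_p(\bx)\le9\cdot10^{-4}\psi^*$. Together with \eqref{nearest}, this gives
\begin{equation}\label{cell1}
\phi(\bx)-L_p(\bx)\le\Big(\frac1{1024}+9\cdot10^{-4}\Big)\psi^*<\frac{\psi^*}{256}.
\end{equation}

On the other hand, Taylor's formula with $\be=(\bx-p)/r$ gives
\[
\phi(\bx)-L_p(\bx)\ge\int_0^r(r-s)\,\psi(p+s\be)\rd s.
\]
By \eqref{adm}, the integral over $[0,\frac18]$ is at least $\psi(p)/256$, and the integral over $[r-\frac18,r]$ is at least $\psi(\bx)/256$. This contradicts \eqref{cell1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sign}]
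Since $T_{pq}=T_{qp}$, we may assume $0<\mu_p\le\mu_q$. Let $\pi=\rho_p\otimes\rho_q$.

{\bf STEP 1}: the gap estimate.

For $-\mu_p\le u\le\mu_q$, let $f(u)$ be the value of $-\Pi$ when $(\mu_p,\mu_q)$ is replaced by $(\mu_p+u,\mu_q-u)$. Every term of $-\Pi$ is convex in $u$. Up to a constant, the term of the pair $\{p,q\}$ is
\[
\gamma_{pq}\frac{(\mu_p+u)^{3/2}+(\mu_q-u)^{3/2}}{(\mu_p+\mu_q)^{1/2}}.
\]
Since $\mu_p+\mu_q\le2\mu_q$, condition \eqref{fconv} holds with $\mu=\mu_p$, $M=\mu_q$ and $\gamma=\gamma_{pq}$.

With $\rho_1=\rho_p$, $\rho_2=\rho_q$ and $L=L_p-L_q$, condition \eqref{opt} says that no transfer between the two cells increases the objective in \eqref{Phi}. Lemma \ref{lem_gap} therefore shows that $G_{pq}\ge0$ $\pi$-a.e. For neighbors it also gives
\begin{equation}\label{gappq}
\pi(\{G_{pq}\le s\})\le32\,\mu_p\mu_q\frac{s^2}{\gamma_{pq}^2},\qquad s\ge0.
\end{equation}

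{\bf STEP 2}: non-neighbors.

Since $\omega$ is non-increasing, $\omega(r)\le2\kappa/r^2$. By {\bf (A3)}, $\omega\le32\kappa\le\lambda$ on $[\frac14,1]$. Together with {\bf (A1)} and {\bf (A2)}, this shows that $w'\ge0$ on $[\frac14,\infty)$.

If $|p-q|>\frac12$, Proposition \ref{prop_cell} gives $|\bz|>\frac14$ on $\supp\pi$. Hence the integrand of $T_{pq}$ is non-negative $\pi$-a.e.

{\bf STEP 3}: neighbors.

Let $\bar\psi=\psi(\frac{p+q}2)$ and $Y=G_{pq}/(\Lambda\bar\psi)$. By \eqref{adm},
\[
|\nabla\phi(p)-\nabla\phi(q)|\le2\Lambda\bar\psi\,|p-q|\le\Lambda\bar\psi.
\]
Together with Proposition \ref{prop_cell} and \eqref{gappq}, this gives $0<Y\le|\bz|\le\frac34$ $\pi$-a.e. By {\bf (A1)} and the monotonicity of $\omega$,
\[
\frac Y{|\bz|}\,w'(|\bz|)\ge\frac Y{|\bz|}\,\lambda-\frac Y{|\bz|}\,\omega(|\bz|)\ge\lambda Y-\omega(Y).
\]

Since $\gamma_{pq}=\epsilon\bar\psi$, the estimate \eqref{gappq} reads
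\[
\pi(\{Y\le s\})\le32(\Lambda/\epsilon)^2\mu_p\mu_q\,s^2.
\]
Taking $s=\epsilon/(8\Lambda)$ shows that $Y>\epsilon/(8\Lambda)$ on at least half of the mass of $\pi$. Lemma \ref{lem_rep} bounds the integral of $\omega(Y)$. We obtain
\[
T_{pq}\ge\Lambda\bar\psi\,\mu_p\mu_q\Big(\frac{\lambda\epsilon}{16\Lambda}-\frac{64\Lambda^2\kappa}{\epsilon^2}\Big).
\]
The right side is non-negative because $\kappa\le2^{-10}(\epsilon/\Lambda)^3\lambda$.
\end{proof}

\section{Confinement of the support and limit points}\label{sec_conf}

\subsection{Proof of Theorem \ref{thm2}}

We apply the same two lemmas to a single distant wall. The moment bound makes the mass beyond this wall so small that even a weak attraction dominates the repulsion.

{\bf STEP 1}: the barrier.

Let $M_k>0$ be the bound for $\sup_t\int|\bx|^k\rd\rho(t)$ provided by \eqref{thm1_2}. Define
\[
\lambda_K=\min\{\lambda,c_0(6K)^{-\alpha}\}.
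\]
Since $\alpha<k+2$, we can fix $K\ge8$ such that
\begin{equation}\label{K}
\supp\rho_\ini\subset B_K,\qquad \lambda_K\ge384\,\kappa M_kK^{-k-2}.
\end{equation}
Let $M=M_kK^{-k}$. For a unit vector $\be$ define
\[
\Psi_\be[\rho]=\max\Big\{\int(\bx\cdot\be-2K)\rd\rho_1+K\frac{|\rho_1|^{3/2}}{(2M)^{1/2}}:\ \rho=\rho_1+\rho_2,\ |\rho_1|\le2M\Big\}.
\]
This is a functional of the type in Lemma \ref{lem_env}, with $L_2=0$. Taking $\rho_1=0$ shows that $\Psi_\be\ge0$. The second term is at most $K|\rho_1|$, so $\Psi_\be[\rho_\ini]=0$.

If $\Psi_\be[\rho]=0$, then $\rho(\{\bx\cdot\be>2K\})=0$. Otherwise a small multiple of the restriction of $\rho$ to this half-space would give a positive value.

{\bf STEP 2}: the sign of the derivative.

Consider a time at which \eqref{env} holds, $\supp\rho(t)\subset B_{3K}$ and $\Psi_\be[\rho(t)]>0$. Let $(\rho_1,\rho_2)$ be a maximizer and $\mu=|\rho_1|$. Positivity of $\Psi_\be$ gives $\mu>0$ and
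\begin{equation}\label{far}
\int\bx\cdot\be\rd\rho_1>K\mu.
\end{equation}
By Jensen's inequality, $K^k\mu<M_k$, that is, $\mu<M$.

Thus Lemma \ref{lem_gap} applies with $L=\bx\cdot\be-2K$, $\gamma=K$ and $f(u)=K(\mu+u)^{3/2}(2M)^{-1/2}$. Let $\pi=\rho_1\otimes\rho_2$ and $Y=\bz\cdot\be$. Since $K\ge8$, we obtain $Y\ge0$ $\pi$-a.e., and
\[
\pi(\{Y\le s\})\le32\,\mu MK^{-2}s^2,\qquad 0\le s\le1.
\]

On $(0,6K]$ we have $w'\ge\lambda_K-\omega$. Hence \eqref{env} gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\Psi_\be[\rho(t)]=-\int\frac Y{|\bz|}\,w'(|\bz|)\rd\pi\le-\frac{\lambda_K}{6K}\int Y\rd\pi+\int\omega(Y)\rd\pi.
\]
The integral of $Y$ against $\rho_1\otimes\rho_1$ vanishes, and the center of mass of $\rho(t)$ is $0$. Therefore $\int Y\rd\pi=\int\bx\cdot\be\rd\rho_1$. By \eqref{far}, Lemma \ref{lem_rep} and \eqref{K},
\[
\frac{\mathrm{d}}{\mathrm{d}t}\Psi_\be[\rho(t)]\le-\mu\Big(\frac{\lambda_K}6-\frac{64\kappa M}{K^2}\Big)\le0.
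\]

{\bf STEP 3}: continuation.

Suppose $\supp\rho(t)\subset B_{3K}$ for $0\le t\le T$. Then $\Psi_\be[\rho(t)]$ is Lipschitz on $[0,T]$ and starts from zero. Its derivative is non-positive a.e.\ on the set where it is positive. So it vanishes on $[0,T]$ for every $\be$, and by STEP 1, $\supp\rho(t)\subset B_{2K}$ on $[0,T]$.

Since the support spreads with locally bounded speed, it follows that $\supp\rho(t)\subset B_{2K}$ for all $t\ge0$. \qed

\subsection{Proof of Corollary \ref{cor}}

Here $W$ is Lipschitz and bounded below. Let $X'$ be an independent copy of the path $X$, and $Z=X-X'$. Then $\frac{\mathrm{d}}{\mathrm{d}t}W(Z)=\nabla W(Z)\cdot\dot Z$ for a.e.\ $t$. This includes the set $\{t:Z(t)=0\}$, because $\dot Z=0$ a.e.\ on it. Taking expectations gives \eqref{E}, so
\begin{equation}\label{diss}
\int_0^\infty\!\!\int|\bu|^2\rd\rho\rd t<\infty.
\end{equation}

By Theorem \ref{thm1}, $\rho(t_n)$ converges narrowly to a probability measure $\rho_\infty$ along a subsequence. By \eqref{diss}, $\mathbb{E}|X(t_n+\tau)-X(t_n)|\to0$. Hence $\rho(t_n+\tau)\to\rho_\infty$ for every $\tau\in[0,1]$.

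For a vector field $\boldsymbol\zeta\in C_c^1$,
\[
\int\boldsymbol\zeta\cdot\bu\rd\rho=-\frac12\iint(\boldsymbol\zeta(\bx)-\boldsymbol\zeta(\by))\cdot\nabla W(\bz)\,\rho(\mathrm{d}\bx)\rho(\mathrm{d}\by).
\]
The integrand on the right is bounded and continuous, including on the diagonal. Integrate over $[t_n,t_n+1]$ and let $n\to\infty$. The left side tends to zero by \eqref{diss}. Hence the velocity field generated by $\rho_\infty$ vanishes $\rho_\infty$-a.e., and $\rho_\infty$ is a steady state.

Finally, $|\bz|w'(|\bz|)\chi_{|\bz|>1}$ is non-negative and lower semicontinuous. By \eqref{thm1_1} and Fatou's lemma, its integral against $\rho_\infty\otimes\rho_\infty$ is zero. Since $w'>0$ on $[1,\infty)$, the support of $\rho_\infty$ has diameter at most $1$. \qed

\section{Proof of Theorem \ref{thm_morse}: the Morse potential}\label{sec_morse}

We have $w'(r)=e^{-r}-\frac a\ell e^{-r/\ell}$.

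{\bf STEP 1}: the case $a\ell\le c_{d,2}/e$.

{\bf (A1)} holds with $R=1$, $\lambda=1/e$ and $\omega(r)=\frac a\ell e^{-r/\ell}$. Then $\kappa\le a\ell$, so {\bf (A3)} holds with $k=2$. Moreover $\omega(1)\le2\kappa<\lambda$, which means $w'(1)>0$. Since $\ell<1$, the function $e^rw'(r)$ is increasing, so $w'>0$ on $[1,\infty)$. As $w'$ is bounded, Theorem \ref{thm1} and Corollary \ref{cor} give (i).

{\bf STEP 2}: a solution on a line when $a\ell\ge1$.

Let $\beta=a/\ell-1>0$. For $x\in\mathbb{R}$ write $w(|x|)=-\beta|x|+V(x)$. Then $V\in C^2(\mathbb{R})$, $V'$ is bounded, and
\[
V''(x)=a\ell^{-2}e^{-|x|/\ell}-e^{-|x|}
\]
is bounded and Lipschitz. Consider the following ODE in $C^1[0,1]$:
\[
\partial_tY(t,m)=\beta(2m-1)-\int_0^1V'(Y(t,m)-Y(t,m'))\rd m',\qquad Y(0,m)=m-\tfrac12.
\]
The derivative $J=\partial_mY$ satisfies
\begin{equation}\label{J}
\partial_tJ=2\beta-J\int_0^1V''(Y(t,m)-Y(t,m'))\rd m',\qquad J(0,m)=1.
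\end{equation}
Hence the solution is global, and $J$ is bounded above and away from zero on bounded time intervals.

In particular $Y$ is increasing in $m$, so $2m-1=\int_0^1\mathrm{sgn}(Y(t,m)-Y(t,m'))\rd m'$. It follows that the image of Lebesgue measure on $[0,1]$ under $m\mapsto(Y(t,m),0,\dots,0)$ solves \eqref{eq0} in $\mathbb{R}^d$. Its density $\varrho(t,\cdot)$ along the line is given by $\varrho(t,Y)=1/J$.

{\bf STEP 3}: growth of the entropy.

Let $S(t)=\int_0^1\ln J\rd m$. Since $\partial_tY$ is bounded, Jensen's inequality gives
\begin{equation}\label{Supper}
S(t)\le\ln\big(Y(t,1)-Y(t,0)\big)\le\ln(1+Ct).
\end{equation}
By \eqref{J} and Plancherel's theorem, with $\hat\varrho(\xi)=\int e^{-ix\xi}\varrho\rd x$,
\[
S'(t)=2\beta\int\varrho^2\rd x-\int\varrho\,(V''*\varrho)\rd x=\frac1\pi\int\xi^2\Big(\frac{a\ell}{1+\ell^2\xi^2}-\frac1{1+\xi^2}\Big)|\hat\varrho(\xi)|^2\rd\xi.
\]
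The bracket is positive for $\xi\ne0$, because $a\ell\ge1$ and $\ell<1$.

Suppose the solution were tight up to translations. Then for some $K$, at every time an interval of length $2K$ would carry mass at least $9/10$. This implies $|\hat\varrho(\xi)|\ge\frac12$ for $|\xi|\le1/(2K)$. Hence $S'(t)\ge c>0$ for all $t$, which contradicts \eqref{Supper}. This proves (ii). \qed

\medskip
For $d\ge2$ the solution in (ii) is singular with respect to Lebesgue measure. It remains open whether solutions with bounded densities are tight when $\ell^{-1}\le a<\ell^{-d}$.

\end{document}
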